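\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cone}{\operatorname{cone}}
\newenvironment{proof}[1][Proof]{\medskip\noindent{\em #1:}\ }{\ \ $\Box$\medskip}

\title{Line transversals to disjoint smooth convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the smooth shapes for which Hadwiger's transversal theorem holds in $\R^d$, $d\ge3$, when all sizes are allowed: the bodies must be homothets of one ellipsoid. The same condition characterizes convexity of cones of directions, and the coincidence of isotopy classes with geometric permutations. When the ratio of sizes is bounded, we prove the convexity theorem, Hadwiger's theorem and a Helly-type theorem for all bodies $C^3$-close to balls, in every dimension. For $d\ge4$, positive curvature alone is not enough, even for translates.
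\end{abstract}

\section{Introduction}

Hadwiger's transversal theorem \cite{Had} says that an ordered family of disjoint convex sets in the plane has a line transversal as soon as every three members have one that respects the order. In higher dimension the shape of the sets matters. The theorem fails for general convex sets, but Borcea, Goaoc and Petitjean \cite{BGP} proved it for disjoint balls of arbitrary radii, with $2d$ in place of $3$. This leaves the question of which shapes admit such a theorem. We answer it for smooth bodies.

Throughout, $d\ge3$, and {\em smooth} means that the boundary is $C^\infty$. A {\em sequence} is a finite ordered family of pairwise disjoint convex bodies. An {\em ordered transversal} is an oriented line meeting them in the given order, and the directions of these lines form the {\em cone of directions}. The {\em Hadwiger number} of a class of bodies is the least $k$ such that a sequence from the class has a line transversal whenever every $k$ or fewer of its members have an ordered transversal. The {\em Helly number} is defined in the same way, for disjoint bodies, with no reference to order.

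\begin{theorem}\label{rigid}
Let $\K$ be a non-empty class of smooth convex bodies in $\R^d$, closed under translations and positive dilations. The following are equivalent:
\begin{itemize}
\item[(i)] all members of $\K$ are homothetic to one ellipsoid;
\item[(ii)] every sequence from $\K$ has a convex cone of directions;
\item[(iii)] the ordered transversals of every sequence from $\K$ form a connected set;
\item[(iv)] the number of components of this set is bounded over all sequences from $\K$;
\item[(v)] the Hadwiger number of $\K$ is finite.
\end{itemize}
\end{theorem}

Thus the Hadwiger number of such a class is either at most $2d$ or infinite. The ball is the only smooth body whose similar copies obey a theorem of Hadwiger's type.

This rigidity is caused by bodies of very different sizes. Call a convex body {\em $(\gamma,\eps)$-round} if its support function $h$ is smooth away from the origin and, for some $r\in[1,\gamma]$, the second and third derivatives of $h-r|\cdot|$ have norm at most $\eps$ at all unit vectors.

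\begin{theorem}\label{stable}
For every $\gamma\ge1$ there is $\eps>0$, independent of $d$, for which the class of all $(\gamma,\eps)$-round bodies in $\R^d$ has the following properties:
\begin{itemize}
\item[(a)] every sequence has a strictly convex cone of directions and a connected set of ordered transversals;
\item[(b)] the Hadwiger number is at most $2d$;
\item[(c)] the Helly number is finite.
\end{itemize}
\end{theorem}

The members of a sequence need not be symmetric or similar to one another. By Theorem~\ref{rigid}, or more precisely Proposition~\ref{exists} below, $\eps$ must tend to $0$ as $\gamma$ grows.

\subsection{Relations with previous work}

Danzer \cite{D} proved a Helly-type theorem for line transversals to disjoint unit disks, and Tverberg \cite{T} extended it to translates of any planar convex body. Disjoint unit balls were treated by Holmsen, Katchalski and Lewis \cite{HKL} in $\R^3$, and by Cheong, Goaoc, Holmsen and Petitjean \cite{CGHP} in $\R^d$. Both proofs rest on convexity of the cone of directions, which was established for arbitrary radii in \cite{BGP}. That paper proves that (i) implies (ii)--(v) in Theorem~\ref{rigid}; the converse implications are new. Later work on balls sharpened the constants \cite{CGH1,CGG}.

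On the negative side, Holmsen and Matou\v{s}ek \cite{HM} constructed, for each $k$, a convex body in $\R^3$ and disjoint translates of it with no transversal, any $k$ of which have one. We borrow their principle that many bodies can each remove a small part of a curved family of lines. In our setting the shape is prescribed, and the main task is to find the curved family.

For arbitrary disjoint convex sets, one geometric permutation may contain many isotopy classes \cite{GPW}. For open sets these classes are acyclic in $\R^3$ \cite{CGH2}, but not in high dimension \cite{JT}. McGinnis and Sadovek \cite{MS} give a general criterion for transversals, of a different kind from the ordering condition considered here. The local question of pinning has been studied for ovaloids \cite{GKP} and polytopes \cite{ACGR} in $\R^3$. The linear term of Lemma~\ref{expand} below is the approximation by ``screens'' of \cite{CGH1}.

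\subsection{Further implications}

Theorem~\ref{stable}(c) extends Danzer's theorem to the translates of every body in a $C^3$-neighborhood of an ellipsoid, in any dimension. We are not aware of a published Helly-type theorem in dimension $d\ge3$ for disjoint translates of a smooth body other than an ellipsoid. Some hypothesis beyond positive curvature is needed:

\begin{theorem}\label{translates}
For $d\ge4$ there is a smooth convex body of positive curvature in $\R^d$, arbitrarily close to the unit ball in the Hausdorff metric, whose translates have infinite Hadwiger number, and hence infinite Helly number.
\end{theorem}

Smoothness cannot simply be dropped from Theorem~\ref{rigid}, since parallel boxes have a finite Helly number \cite{San}. We do not classify the non-smooth classes, nor the bodies whose translates have a finite Helly number.

\section{Preliminaries}

\paragraph{Notations and prerequisites.}
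We write $h_K$ for the support function of $K$, and $R(\nu)$ for $R(\nu,\nu)$ when $R$ is a symmetric bilinear form. A vector $n\ne0$ is a {\em regular normal} of a smooth body $K$ if the Gauss curvature is positive at a point with outer normal $n$. That point is then unique and equals $\nabla h_K(n)$. Moreover, $h_K$ is smooth near $n$, and $D^2h_K(n)$ is positive semidefinite with kernel $\R n$. By Sard's theorem, the regular normals form an open set of full measure. See \cite{Sch} for background on convex bodies.

Any two members of a sequence are strictly separated by a hyperplane. Hence the cone of directions lies in an open convex cone, and any transversal with direction in that open cone is ordered.

\paragraph{Lines near a tangent.}
Fix a unit vector $u$. Put $\ell=\R u$ and $\ell(x,v)=x+\R(u+v)$ for $x,v\in u^\perp$. A body $K$ {\em touches $\ell$ at $(t,n)$} if $n\perp u$ is a regular outer normal of $K$ at $tu$. In that case put $z=x+tv$, $\beta=\ip nv$, $R=D^2h_K(n)$, and
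\begin{equation}\label{H}
H(x,v)=\max_{\nu\perp u,\,n}\ \bigl[\,2\ip\nu z-R(\nu-\beta u)\,\bigr].
\end{equation}
This is a quadratic form. When $z\perp n$, the restriction $\nu\perp n$ may be omitted. Note that $H(x,0)>0$ unless $x\in\R n$.

\begin{lemma}\label{expand}
Near $(0,0)$ there is a smooth function $\varphi(x,v)$, concave in $x$, such that $\ell(x,v)$ meets $K$ exactly when $\varphi\ge0$, and
\[
\varphi(x,v)=-\ip nz-\tfrac12H(x,v)+O(|x|^3+|v|^3).
\]
\end{lemma}

\begin{proof}
The projection of $K$ along $u+v$ onto $u^\perp$ has support function $\eta\mapsto h_K(\eta-\ip\eta vu)$. Define
\[
\varphi(x,v)=\min_{\eta=n+\nu,\ \nu\perp u,n}\ \bigl[\,h_K(\eta-\ip\eta vu)-\ip\eta x\,\bigr].
\]
If $x$ lies outside the projection, some $\eta\in u^\perp$ makes the bracket negative. As $(x,v)\to0$, the direction of such an $\eta$ tends to that of $n$, so $\eta$ can be rescaled to the form $n+\nu$. This proves the statement about the sign.

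Since $h_K(n)=0$ and $\nabla h_K(n)=tu$, the bracket equals $-\ip nz-\ip\nu z+\frac12R(\nu-\beta u)$ up to terms of order three. It is convex in $\nu$, with a non-degenerate minimum at $\nu=0$ when $(x,v)=0$. The implicit function theorem gives the rest.
\end{proof}

\paragraph{Balanced families.}
Disjoint bodies $K_j$ touching $\ell$ at $(t_j,n_j)$ are {\em balanced} if $\sum\lambda_jn_j=0$ for some weights $\lambda_j>0$. Unless stated otherwise, $\sum\lambda_j=1$. We put
\[
w=\sum\lambda_jt_jn_j,\qquad Q=\sum\lambda_jH_j,
\]
so that
\begin{equation}\label{sum}
\sum\lambda_j\varphi_j=-\ip wv-\tfrac12Q(x,v)+O(|x|^3+|v|^3).
\end{equation}
A pair $(x,v)$ is {\em critical} if $z_j=x+t_jv$ is orthogonal to $n_j$ for every $j$.

If $\ell(x,0)$ meets every $K_j$, then $\ip{n_j}x\le0$ for all $j$. Equality must hold throughout, and so $x=0$. By compactness, {\em every transversal of a balanced family with direction close to $u$ is close to $\ell$}.

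\paragraph{Quadrics.}
We use the classical theorem of Maschke, Pick and Berwald \cite[Chapter II]{NS} in the following form. {\em Let $f$ be a smooth function on a connected open subset of $\R^m$, $m\ge2$, with non-degenerate Hessian. If at every point the cubic form $D^3f$ is divisible by the quadratic form $D^2f$, then the graph of $f$ lies on a quadric.}

\section{Outline of the proof}

Everything depends on the sign of $Q$ on critical pairs. A negative value makes the cone of directions bend the wrong way, in the following sense.

Identify directions near $u$ with points of $u+u^\perp$. Three disjoint members of $\K$ form a {\em concave triple} if, for some direction $u$, two conditions hold:
\begin{itemize}
\item In affine coordinates $(y,s)\in\R^{d-2}\times\R$ centered at $u$, the directions of their transversals near $u$ form the set $\{s\ge G(y)\}$, where $G$ is smooth, $G(0)=0$, $dG(0)=0$ and $\partial_1^2G(0)<0$.
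\item Each of the two unit normals of the linear hyperplane spanned by $\{s=0\}$ is regular for some member of $\K$.
\end{itemize}
This notion is invariant under affine maps of $\R^d$. The key to Theorem~\ref{rigid} is:

\begin{prop}\label{exists}
If $\K$ has no concave triple, then all its members are homothetic to one ellipsoid.
\end{prop}

To prove it, we take two bodies that nearly touch and place a third, very small one in the gap between them. As the third body shrinks, the absence of concave triples becomes an inequality between the first two. For ellipsoids this inequality is sharp to two orders. The first order forces all bodies to have proportional curvature, and the second forces their cubic forms to be those of quadrics. We then amplify one concave triple into counterexamples to (iv) and (v) by adding distant bodies.

The key to Theorem~\ref{stable} is the opposite sign:

\begin{prop}\label{positive}
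For $\eps\le\eps_0(\gamma)$, every balanced family of $(\gamma,\eps)$-round bodies has $Q>0$ on all non-zero critical pairs.
\end{prop}

Here $Q$ is written as a sum over pairs of bodies. Only nearly touching pairs can contribute a negative term, and the remaining bodies pay for it. A stretching argument then leads from this local statement to convexity.

\section{Details of the proof}

\subsection{A criterion for concavity}

\begin{lemma}\label{criterion}
Let $K_1,K_2,K_3\in\K$ be balanced, with pairwise non-parallel normals, and suppose that $Q(x,v)<0$ for some critical pair. Then $w\ne0$. If each of $\pm w$ is regular for some member of $\K$, the triple is concave.
\end{lemma}

\begin{proof}
Up to a factor, $\sum\lambda_jn_j=0$ is the only linear relation among the normals. The $t_j$ are distinct, so $w\neq0$.

Consider the following system, with parameter $v'$ and unknowns $x',\mu_j,\Phi$:
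\[
\varphi_j(x',v')=\Phi\quad(j=1,2,3),\qquad \sum\mu_j\nabla_{x}\varphi_j(x',v')=0,\qquad\sum\mu_j=1 .
\]
For $v'=0$ it has the solution $(0,\lambda,0)$, and this solution is non-degenerate. Indeed, let $(\dot x,\dot\mu,\dot\Phi)$ solve the linearized system. The first three equations give $\dot\Phi=0$ and $\dot x\perp n_j$. Pairing the next equation with $\dot x$ gives $Q(\dot x,0)=0$. Hence $\dot x=0$, and then $\dot\mu=0$.

So $\Phi$ is a smooth function of $v'$. By concavity in $x'$, it equals $\max_{x'}\min_j\varphi_j(x',v')$. The directions of transversals near $u$ are therefore given by $\Phi\ge0$, and $d\Phi(0)=-\ip w\cdot$.

Our critical pair has $\ip wv=\sum\lambda_j\ip{n_j}{z_j}=0$, and $v\ne0$ because $Q(x,0)\ge0$. We can solve $\ip{n_j}{x''}=\frac12(Q-H_j)(x,v)$ for $x''$, because the right-hand sides have weighted sum zero. Evaluating at $(\sigma x+\sigma^2x'',\sigma v)$ gives
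\[
\Phi(\sigma v)\ge-\tfrac12\sigma^2Q(x,v)+O(\sigma^3).
\]
Take the $s$-axis along $-w$, the $y$-space equal to $w^\perp\cap u^\perp$, and the $y_1$-axis along $v$. Then $\partial_1^2G(0)<0$.
\end{proof}

\subsection{Probing with a small body}

In this subsection and the next, {\em $\K$ has no concave triple}. Take $A,B\in\K$, possibly equal, and a vector $n$ such that $n$ is regular for $B$ and $-n$ is regular for $A$. After a linear change of coordinates and a translation of $A$, we may assume that $|n|=1$, that $\nabla h_A(-n)=0$, and that $D^2h_A(-n)$ is the identity on $n^\perp$.

For $y,y'\in n^\perp$ put
\[
g(y)=h_A(-n-y),\qquad f(y)=h_B(n+y),
\]
\[
\Delta(y,y')=f(y)-f(y')-df(y')(y-y').
\]
Thus $g(y)=\frac12|y|^2+O(|y|^3)$. Choose orthonormal vectors $u,e\in n^\perp$, and put
\[
F(p)=D^2f(pe)(e,e),\qquad \kappa=-\frac{F'(0)}{3F(0)} .
\]
From $\Delta(0,pe)=\int_0^p\sigma F(\sigma)\,d\sigma$ we get
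\begin{equation}\label{kappa}
2\Delta(0,pe)=p^2F(p)\bigl(1+\kappa p+O(p^2)\bigr).
\end{equation}

For small $p$, the body $B(p,r,t)=tu+r\bigl(B-\nabla h_B(n+pe)\bigr)$ touches $\ell$ at $(t,n+pe)$. Its support function at $n+y$ is $t\ip yu+r\Delta(y,pe)$. It is therefore disjoint from $A$ whenever
\begin{equation}\label{sep}
g(y)+r\Delta(y,pe)+t\ip yu<0\quad\text{for some }y\in n^\perp .
\end{equation}

\begin{lemma}\label{wedge}
If $p\ne0$ is small and $B(p,r,t)$ is disjoint from $A$, then
\[
t^2\ge r\,p^2F(p)\,(1+\kappa p).
\]
\end{lemma}

\begin{proof}
Put $p_3=p$. Choose a small $p_1$ of the opposite sign, and $\tau$ with $\tau^2>2\Delta(0,p_1e)$. For small $\delta>0$ let
\[
K_1=B(p_1,\delta^2,\tau\delta),\qquad K_2=A,\qquad K_3=B(p_3,r,t).
\]
For $K_1$ and $y=-\tau\delta u$, the left side of (\ref{sep}) is $\delta^2\bigl(\Delta(0,p_1e)-\tau^2/2\bigr)+O(\delta^3)$, which is negative. So $K_1$ misses $A$. It also misses $K_3$, because it shrinks to the point $0\in A$. Note that $t\ne0$.

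The normals are $n_1=n+p_1e$, $n_2=-n$ and $n_3=n+p_3e$. They are balanced by the unnormalized weights $\theta,1,1-\theta$, where $\theta p_1+(1-\theta)p_3=0$. As $\delta\to0$, the vector $w$ tends to $(1-\theta)tn_3$. Since $n_3$ is regular for $B$ and $-n_3$ for $A$, Lemma~\ref{criterion} shows that $Q\ge0$ on critical pairs.

For $i=1,3$, let $R_i=D^2h_B(n_i)$, and let $\zeta_i$ be the orthogonal projection of $-R_ie/(p_iF(p_i))$ onto $u^\perp$. Then $\ip{n_i}{\zeta_i}=0$ and $\ip e{\zeta_i}=-1/p_i$, so $\ip n{\zeta_i}=1$. Also
\[
\max_{\nu\perp u}\,[\,2\ip\nu{\zeta_i}-R_i(\nu)\,]=\frac1{p_i^2F(p_i)},
\]
the maximum being attained at a multiple of $e$.

Take $v=\zeta_3+\alpha e$ and $x=\tau\delta(\zeta_1-v)$. Then $z_1=\tau\delta\zeta_1\perp n_1$ and $z_2=x\perp n$. The remaining condition $z_3\perp n_3$ reads
\[
\tau\delta\ip{n_3}{\zeta_1}+(t-\tau\delta)p_3\alpha=0,
\]
and it determines $\alpha=O(\delta)$. We evaluate (\ref{H}) on this critical pair, replacing $\nu$ by $\nu/\delta$ in the case of $K_1$. As $\delta\to0$,
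\[
H_1\to\frac{\tau^2}{p_1^2F(p_1)},\qquad H_2=|x|^2-1\to-1,\qquad H_3\to X:=\frac{t^2}{rp^2F(p)} .
\]
Now let $\tau^2$ decrease to $2\Delta(0,p_1e)$. By (\ref{kappa}), the inequality $Q\ge0$ becomes
\[
\theta\bigl(1+\kappa p_1+O(p_1^2)\bigr)+(1-\theta)X\ge1 .
\]
Since $\theta p_1=-(1-\theta)p$, this says that $X\ge1+p\,(\kappa+O(p_1))$. Let $p_1\to0$.
\end{proof}

\subsection{Second and third derivatives}

Fix $r>0$ and $y\in n^\perp$ with $\ip yu\ne0$. The function
\[
S(p)=p^{-2}\bigl(g(py)+r\Delta(py,pe)\bigr)
\]
extends smoothly to $p=0$. Condition (\ref{sep}) holds at the point $py$ for values of $t$ arbitrarily close to $-pS(p)/\ip yu$. Lemma~\ref{wedge} therefore gives
\begin{equation}\label{main}
S(p)^2\ \ge\ r\,\ip yu^2\,F(p)\,(1+\kappa p)\qquad\text{for all small }p\text{ of either sign.}
\end{equation}

\paragraph{The value at $p=0$.}
Let $u,e$ be eigenvectors of $D^2f(0)$, with eigenvalues $a,b$. Take $r=1$ and
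\[
y=\frac b{1+b}\,e+\mu u,\qquad\mu^2=\frac b{(1+a)(1+b)} .
\]
Then $2S(0)=b/(1+b)+(1+a)\mu^2$, so $S(0)=b/(1+b)$. Inequality (\ref{main}) reduces to $a\ge b$. Exchanging $u$ and $e$, we see that $D^2f(0)$ is a multiple of the identity.

The same argument applies at every admissible $n$. Hence
\begin{equation}\label{prop}
D^2h_B(\xi)=c(\xi)\,D^2h_A(-\xi)
\end{equation}
wherever $\xi$ is regular for $B$ and $-\xi$ for $A$. Differentiating $D^2f=c\,D^2g$ gives $c_kg_{ij}=c_ig_{kj}$. Since $D^2g$ has rank $d-1\ge2$, the function $c$ is locally constant. After dilating $B$, we may assume that $D^2f=D^2g$ near $0$. Put $\Psi=D^3f(0)=D^3g(0)$.

\paragraph{The derivative at $p=0$.}
Now let $u,e$ be any orthonormal pair in $n^\perp$. For $\rho>0$ take
\[
r=\rho^2,\qquad y=\frac{\rho(\rho e-u)}{1+\rho^2},\qquad y'=y-e=-\frac{e+\rho u}{1+\rho^2}.
\]
Then $S(0)=r/(1+r)$, and (\ref{main}) is an equality at $p=0$. As it holds for both signs of $p$, the derivatives of its two sides agree there:
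\begin{equation}\label{der}
\frac{S'(0)}{S(0)}=\tfrac12\bigl(F'(0)+\kappa\bigr)=\tfrac13\Psi(e,e,e).
\end{equation}
On the other hand, Taylor's formula gives
\[
S'(0)=\tfrac16\Psi(y,y,y)+r\bigl[\tfrac12\Psi(e,y',y')+\tfrac16\Psi(y',y',y')\bigr].
\]
Since $y=-\rho u+O(\rho^2)$ and $y'=-(e+\rho u)+O(\rho^2)$, it follows that
\[
\frac{S'(0)}{S(0)}=\tfrac13\Psi(e,e,e)+\rho\,\bigl[\tfrac12\Psi(e,e,u)-\tfrac16\Psi(u,u,u)\bigr]+O(\rho^2).
\]
Comparison with (\ref{der}) yields
\begin{equation}\label{cubic}
\Psi(u,u,u)=3\Psi(e,e,u)\qquad\text{for all orthonormal }u,e\in n^\perp .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{exists}]
By (\ref{cubic}), the trace of $\Psi(u,\cdot,\cdot)$ equals $\frac{d+1}3\Psi(u,u,u)$ for every unit vector $u\in n^\perp$. The trace is linear in $u$, so $\Psi(y,y,y)$ is divisible by $|y|^2$. Homogeneity gives $D^2h_B(n)(n,\cdot)=0$ and $D^3h_B(n)(n,\cdot,\cdot)=-D^2h_B(n)$. Hence $D^3h_B(n)$ is divisible by $D^2h_B(n)$ as a form on $\R^d$.

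This conclusion does not depend on coordinates, and it holds at all nearby normals. By the theorem of Maschke, Pick and Berwald, the graph of $f$ lies locally on a quadric, which is non-degenerate because $D^2f$ is. That graph is the projective dual of $\partial B$. So $\partial B$ lies on a non-degenerate quadric near $\nabla h_B(n)$.

Take $B=A$. Let $\Omega$ be a component of the non-empty open set of unit vectors $n$ such that both $n$ and $-n$ are regular for $A$. By connectedness, each of $\nabla h_A(\Omega)$ and $\nabla h_A(-\Omega)$ lies on a single non-degenerate quadric. The Gauss curvature of such a quadric vanishes nowhere. By continuity, $\partial A$ has positive curvature on the closures of both sets. Hence $\Omega$ is closed, so it is the whole sphere, and $A$ is an ellipsoid.

Finally, for any two members $A,B$, identity (\ref{prop}) now holds everywhere with $c$ constant. Thus $B$ is a translate of $-cA$, and so of $cA$.
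\end{proof}

\subsection{Amplifying a concave triple}

\begin{prop}\label{amplify}
Suppose that $\K$ has a concave triple, and let $k\ge1$. Then some sequence from $\K$ has no line transversal in any order, although any $k$ of its members have an ordered transversal. Another sequence from $\K$ has more than $k$ components of ordered transversals.
\end{prop}

\begin{proof}
Let $U=\{|y|\le\delta,\ |s|\le\delta\}\subset u+u^\perp$, with $\delta$ small, and let $\A=U\cap\{s\ge G(y)\}$. All transversals of the triple with direction in $\A$ meet it in the same order. Write $\cone M=\R_{\ge0}M$.

\medskip\noindent{\em Bodies that cut the set of directions.}
Let $\Gamma$ be the part in $U$ of the graph of
\[
G(y)-C(y_2^2+\dots+y_{d-2}^2),
\]
where $C$ is so large that this function has negative definite Hessian at $0$. The set $\A$ lies on or above $\Gamma$, and it contains the arc of $\Gamma$ given by $y_2=\dots=y_{d-2}=0$. (For $d=3$ this arc is all of $\Gamma$.)

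For $b\in\Gamma$, let $\xi_b$ be the unit vector orthogonal to $b$ and to the tangent space of $\Gamma$ at $b$, pointing towards increasing $s$. For small $\delta$ there is $c>0$, independent of $\delta$, such that
\[
\ip{\xi_b}{b'-b}\le-c|b'-b|^2\qquad(b,b'\in\Gamma).
\]
Choose $K\in\K$ for which $\xi_u$ is regular, and put $M_b=b+\Lambda(K-\nabla h_K(\xi_b))$. This body lies in the half-space $\ip{\xi_b}\cdot\le0$. The body $K$ contains a tangent ball of fixed radius at each boundary point. So we can fix $\Lambda$ such that $\Gamma\setminus\{b\}$ lies in the interior of $M_b$.

Call a body {\em admissible} if it is disjoint from $-\cone U$. The body $M_u$ meets the hyperplane $\xi_u^\perp$ only at $u$, so it misses $-\R_{\ge0}u$. After decreasing $\delta$, all the $M_b$ are admissible.

Take a small $M_0\in\K$ with $u$ in its interior and $\cone M_0\subset\cone U$. Choose $k+1$ points of the arc in the interior of $M_0$, and call them {\em witnesses}. Say that $M$ {\em keeps} a witness if the witness is interior to $M$, and that $M$ {\em excludes} $a$ if $a\notin\cone M$. For an admissible body, exclusion is an open condition on $a$.

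Given $a\in\A$, let $b\in\Gamma$ have the same $y$-coordinate. Then $\ip{\xi_b}a\ge0$, with equality only if $a=b$. For small $\eta>0$, the body $M_b-\eta\xi_b$ is admissible, excludes $a$, and keeps every witness other than $b$. If $a\neq b$, the body $M_b+\eta\xi_b$ is admissible, excludes $a$, and keeps all witnesses. By compactness we obtain admissible bodies $M_1,\dots,M_m$ of either of the following two kinds:
\begin{enumerate}
\item together they exclude all of $X=\A$, and each keeps all witnesses but at most one;
\item together they exclude all of $X=\A\setminus\bigcup V_i$, where the $V_i$ are small disjoint open balls around the witnesses, and each keeps all witnesses.
\end{enumerate}

\noindent{\em The sequence.}
Append $LM_0,L^2M_1,\dots,L^{m+1}M_m$ to the triple. None of the $M_i$ contains the origin, so for large $L$ all these bodies are disjoint. For each witness $b$, fix a transversal $x_b+\R b$ of the triple. If $M_i$ keeps $b$ and $L$ is large, then $x_b+L^{i+1}b\in L^{i+1}M_i$. So this line is an ordered transversal of the triple together with all the added bodies that keep $b$.

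Conversely, consider transversals of the whole family as $L\to\infty$, oriented from the triple towards $LM_0$. Any limit $a$ of their directions lies in $\cone M_0$, and hence in $\A$. For each $i\ge1$, either $a$ or $-a$ lies in $\cone M_i$, and admissibility rules out $-a$. Therefore $a\notin X$.

In case 1, the family has no transversal for large $L$, while any $k$ members are met in order by one of the $k+1$ chosen lines. In case 2, for large $L$ all ordered transversals have direction in $\bigcup V_i$, and every $V_i$ contains such a direction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Properties (ii)--(v) are affinely invariant and hold for balls \cite{BGP}, so they follow from (i). If (i) fails, Proposition~\ref{exists} provides a concave triple. Its cone of directions is not convex, and Proposition~\ref{amplify} refutes (iii), (iv) and (v).
\end{proof}

\subsection{Pairs of round bodies}

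We turn to Theorem~\ref{stable}. In this subsection normals are unit vectors, $\eps<1/4$ is small, and unspecified constants depend only on $\gamma$.

Write $h_j$ for the support function of $K_j$, and $X_j=D^2(h_j-r_j|\cdot|)$. The functions $h_j-(r_j-\eps)|\cdot|$ and $(r_j+\eps)|\cdot|-h_j$ are convex. So at each boundary point, $K_j$ contains the tangent ball of radius $r_j-\eps$ and lies in the tangent ball of radius $r_j+\eps$.

For $z\perp u$ define
\[
\Theta(r,X;z,\beta)=\max_{\nu\perp u}\ \bigl[\,2\ip\nu z-r|\nu-\beta u|^2-X(\nu-\beta u)\,\bigr].
\]
This is a quadratic form in $(z,\beta)$, Lipschitz in $X$ for $\|X\|\le1/2$, and $\Theta(r,0;z,\beta)=|z|^2/r-r\beta^2$. Since $X_j(n_j)$ has $n_j$ in its kernel, on a critical pair we have
\[
H_j=\Theta(r_j,X_j(n_j);z_j,\beta_j).
\]

Fix a critical pair $(x,v)$ and two indices $j\ne k$. Put
\[
\tau=t_k-t_j,\qquad m=n_j+n_k,\qquad N_{jk}=|z_j|^2+|z_k|^2+|v|^2 .
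\]
The two inner tangent balls are disjoint, which gives
\begin{equation}\label{disj}
\tau^2>(r_j-\eps)(r_k-\eps)|m|^2\ge(1-\eps)^2r_jr_k|m|^2 .
\end{equation}
From $z_k-z_j=\tau v$, $z_j\perp n_j$ and $z_k\perp n_k$ we get
\begin{equation}\label{beta}
\tau\beta_j=\ip{n_j}{z_k}=\ip m{z_k},\qquad\tau\beta_k=-\ip{n_k}{z_j}=-\ip m{z_j}.
\end{equation}

\begin{lemma}\label{pairs}
There are constants $c,C>0$ with the following properties.
\begin{itemize}
\item[(a)] If $|m|\le|\tau|/(2\gamma)$ and $\eps$ is small, then $H_j+H_k\ge c(|z_j|^2+|z_k|^2)$.
\item[(b)] For every $\delta>0$ there is $c(\delta)>0$ such that $H_j+H_k\ge c(\delta)N_{jk}$ whenever $|\tau|\ge\delta$ and $\eps$ is small in terms of $\delta$.
\item[(c)] If $|\tau|$ and $\eps$ are small, then $H_j+H_k\ge-C(\eps+|\tau|)\,|m|\,N_{jk}$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $z_k\perp n_k$, we have
\[
\ip{n_j}{z_k}^2\le(1-\ip{n_j}{n_k}^2)|z_k|^2=|m|^2\bigl(1-\tfrac14|m|^2\bigr)|z_k|^2 .
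\]
Put $q=r_jr_k|m|^2(1-\frac14|m|^2)/\tau^2$. By (\ref{beta}), $r_j\beta_j^2\le q|z_k|^2/r_k$, and symmetrically with $j$ and $k$ exchanged. By (\ref{disj}), $q\le2$. Hence
\begin{equation}\label{q}
H_j+H_k\ge(1-q)\Bigl(\frac{|z_j|^2}{r_j}+\frac{|z_k|^2}{r_k}\Bigr)-O(\eps)\bigl(|z_j|^2+|z_k|^2\bigr).
\end{equation}
In case (a), $q\le1/4$. In case (b), either (a) applies, or $|m|>\delta/(2\gamma)$ and (\ref{disj}) gives $q\le(1-\eps)^{-2}(1-\delta^2/(16\gamma^2))$. Moreover $|v|\le(|z_j|+|z_k|)/\delta$. This proves (a) and (b).

For (c), by (a) and (\ref{disj}) we may assume that $|m|$ is comparable to $|\tau|$. Put $\eta=(\eps+|\tau|)|\tau|$, and let $n$ be the unit vector along $n_j-n_k$. Then $n$ is orthogonal to $m$ and $u$, and
\[
n_j=\omega n+\tfrac m2,\qquad n_k=-\omega n+\tfrac m2,\qquad \omega=1-\tfrac18|m|^2+O(\tau^4).
\]
Let $P_j=r_jI+X_j(n)$ and $P_k=r_kI+X_k(-n)$.

\medskip\noindent{\em Separation.}
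Put $B_i(\xi)=h_i(\xi)-t_i\ip u\xi\ge0$. Since the bodies are disjoint, some unit vector $\xi$ satisfies
\[
B_j(\xi)+B_k(-\xi)<\tau\ip u\xi .
\]
The inner ball gives $B_j(\xi)\ge\frac12(1-\eps)|\xi-n_j|^2$, while $|\ip u\xi|\le|\xi-n_j|$. Hence $\xi-n_j=O(\tau)$, and we may rescale $\xi$ to $n+y$, with $y\perp n$ and $y=O(\tau)$.

The part of $B_j(\xi)$ coming from $r_j|\cdot|$ is
\[
r_j(|\xi|-\ip{n_j}\xi)=\tfrac12r_j|y-\tfrac m2|^2+O(\tau^4).
\]
By Taylor's formula at $n_j$, the rest is $\frac12X_j(n)(y-\frac m2)+O(\eps|\tau|^3)$. Treating $B_k(-\xi)$ in the same way and writing $\mu=\ip uy$, we obtain
\begin{equation}\label{PP}
P_j(y-\tfrac m2)+P_k(y+\tfrac m2)\le2\tau\mu+O(\eta\tau^2).
\end{equation}
The left side is at least $|m|^2/4$, so $|\mu|$ is comparable to $|\tau|$.

\medskip\noindent{\em Passing to a common point.}
Put $\bar z=(r_kz_j+r_jz_k)/(r_j+r_k)$ and $\bar\beta=\ip m{\bar z}/\tau$. We claim that
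\begin{equation}\label{freeze}
H_j+H_k=\Theta(r_j,X_j(n);\bar z,\bar\beta)+\Theta(r_k,X_k(-n);\bar z,-\bar\beta)+O(\eta N_{jk}).
\end{equation}
Split each $\Theta$ into its value at $X=0$ and a remainder. Let $E(z)=|z|^2-r_jr_k\ip mz^2/\tau^2$, a quadratic form of bounded norm. By (\ref{beta}), the values at $X=0$ add up to $E(z_j)/r_j+E(z_k)/r_k$ on the left, and to $(1/r_j+1/r_k)E(\bar z)$ on the right. These differ by $O(\tau^2|v|^2)$, because $\bar z$ is the mean of $z_j,z_k$ with weights $1/r_j,1/r_k$.

The remainders are quadratic forms of norm $O(\eps)$. In passing from left to right, they change by $O(\eps|\tau|)$ in norm, and their arguments change by $O(|\tau||v|)$. This proves (\ref{freeze}).

\medskip\noindent{\em Test vectors.}
Let $\theta=\bar\beta/\mu$. In the first maximum of (\ref{freeze}) choose $\nu-\bar\beta u=-\theta(y-\frac m2)$. In the second choose $\nu+\bar\beta u=\theta(y+\frac m2)$. Both choices have $\nu\perp u$. By (\ref{PP}), the two maxima add up to at least
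\[
2\theta\ip m{\bar z}-\theta^2\bigl(2\tau\mu+O(\eta\tau^2)\bigr)=O(\eta\bar\beta^2)=O(\eta N_{jk}).
\]
Since $\eta=O((\eps+|\tau|)|m|)$, this proves (c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{positive}]
With two bodies, $m=0$ and the weights are equal, so Lemma~\ref{pairs}(a) applies. Assume there are at least three. Since $\sum\lambda_jn_j=0$ and $\sum\lambda_j=1$,
\[
Q=\sum_{j<k}T_{jk},\qquad T_{jk}=\lambda_j\lambda_k\bigl(1-\ip{n_j}{n_k}\bigr)(H_j+H_k).
\]
Call a pair {\em close} if $|t_j-t_k|<\delta$, where $\delta<1/4$ will be fixed below. Take $\eps\le\delta$ so small that Lemma~\ref{pairs}(b) applies for both $\delta$ and $1/4$. Then the terms of pairs that are not close are non-negative.

No $t_j$ is within $1/4$ of two others, $t_k$ and $t_l$. Otherwise (\ref{disj}) would show that
\[
2n_j=(n_j+n_k)+(n_j+n_l)-(n_k+n_l)
\]
has length at most $1/(1-\eps)<2$. So close pairs are disjoint. If $\{j,k\}$ is close, every other $t_l$ is more than $1/4$ away from both $t_j$ and $t_k$. For such $l$ we have $N_{jl},N_{kl}\ge N_{jk}/3$ and
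\[
(1-\ip{n_j}{n_l})+(1-\ip{n_k}{n_l})\ge2-|m|\ge1 .
\]
Furthermore,
\[
\sum_{l\ne j,k}\lambda_l\ \ge\ |\lambda_jn_j+\lambda_kn_k|\ \ge\ \tfrac12(\lambda_j+\lambda_k)|m| ,
\]
where the last step takes the component along $m$. With $c_0=c(1/4)$, it follows that
\[
\sum_{l\ne j,k}(T_{jl}+T_{kl})\ge\frac{c_0}3N_{jk}\min(\lambda_j,\lambda_k)\sum_{l\ne j,k}\lambda_l\ge\frac{c_0}6\lambda_j\lambda_k|m|N_{jk}.
\]
On the other hand, Lemma~\ref{pairs}(c) gives $T_{jk}\ge-4C\delta\lambda_j\lambda_k|m|N_{jk}$.

Fix $\delta$ small enough for Lemma~\ref{pairs}(c) and such that $4C\delta\le c_0/18$. Then one third of the last sum compensates for $T_{jk}$. Each term is used by at most two close pairs, so $Q$ is at least one third of the sum of the terms of the pairs that are not close. One of these pairs has distinct normals, and its term is positive.
\end{proof}

\subsection{Convexity of the cone of directions}

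From now on $\eps\le\eps_0(\gamma+1)$, and all bodies are $(\gamma+1,\eps)$-round. A transversal is {\em strict} if it meets the interior of every body.

\begin{lemma}\label{isolated}
For a balanced family, $\ell$ is isolated among the transversals $\ell(x,v)$ with $\ip wv\ge0$.
\end{lemma}

\begin{proof}
Suppose that such transversals exist with $0<\rho=|x|+|v|\to0$. By Lemma~\ref{expand}, $\ip{n_j}{z_j}\le O(\rho^2)$ for each $j$. The weighted sum of these numbers is $\ip wv\ge0$, so each of them is $O(\rho^2)$. Any limit point of $(x,v)/\rho$ is therefore a non-zero critical pair. By (\ref{sum}) it has $Q\le0$, contrary to Proposition~\ref{positive}.
\end{proof}

\begin{lemma}\label{segment}
If $u$ is an inner point of a segment of directions of transversals, then some strict transversal has direction $u$.
\end{lemma}

\begin{proof}
Otherwise, let $\ell$ be a transversal with direction $u$. No translate of $\ell$ is strict, so the normals of the bodies touching $\ell$ have $0$ in their convex hull. Some of these bodies thus form a balanced family. On one side of $u$, the segment consists of directions $u+v$ with $\ip wv\ge0$. The corresponding transversals tend to $\ell$, contradicting Lemma~\ref{isolated}.
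\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}(a)]
First let $p+\R u_0$ and $q+\R u_1$ be strict ordered transversals with distinct directions. Choose points $p_j=p+a_ju_0$ and $q_j=q+b_ju_1$ in the interior of $K_j$. The $b_j$ increase with $j$. For $L\ge0$ put
\[
K_j^L=K_j+Lb_ju_0 .
\]
A linear form separating $K_j$ from a later body is positive on $u_0$ and $u_1$. So the $K_j^L$ are disjoint, and every direction in the positive hull of $u_0,u_1$ induces the right order. They have strict transversals with directions $u_0$ and $u_1+Lu_0$.

Let $I$ be the set of $L\ge0$ for which every direction on the segment from $u_0$ to $u_1+Lu_0$ has a strict transversal. The set $I$ is open, and it is closed by compactness and Lemma~\ref{segment}. For $\theta\in[0,1]$, the body $K_j^L$ contains a ball of fixed radius around
\[
(1-\theta)p_j+\theta q_j+Lb_ju_0=(1-\theta)p+\theta q+b_j(\theta u_1+Lu_0)+(1-\theta)a_ju_0 .
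\]
This point is within $O(1/L)$ of the line through $(1-\theta)p+\theta q$ with direction $\theta u_1+Lu_0$, uniformly in $\theta$. Hence $I$ contains all large $L$, and so $0\in I$.

For two arbitrary ordered transversals of $(\gamma,\eps)$-round bodies, add a small ball to each body, apply the above, and let the radius tend to zero. This proves convexity, and Lemma~\ref{segment} makes it strict. Finally, the ordered transversals form a compact set that maps onto the cone with convex fibers, so this set is connected.
\end{proof}

For exact balls of any radii, (\ref{disj}) gives $q<1$ in (\ref{q}), and there is no error term. The same argument therefore also proves the convexity theorem of \cite{BGP} without machine computation.

\section{Implications}

\subsection{A Hadwiger-type result}

We follow Hadwiger's shrinking argument, as adapted in \cite{CGHP}.

\begin{proof}[Proof of Theorem~\ref{stable}(b)]
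Suppose that every $2d$ members of a longer sequence have an ordered transversal. Shrink each body about an interior point by a common factor $s\in[0,1]$, and let $s$ be the least factor for which the hypothesis persists. If $s=0$, the chosen points are collinear and we are done. Otherwise the shrunken bodies are, after rescaling, translates of the original ones, so they are still round.

By minimality, some $2d$ of them have an ordered transversal $\ell$ but no strict one. Hence no pair $(x,v)$ satisfies $\ip{n_j}{x+t_jv}<0$ for all those that touch $\ell$. So $0$ lies in the convex hull of the vectors $(n_j,t_jn_j)\in\R^{2d-2}$. By Carath\'eodory's theorem, at most $2d-1$ of these bodies form a balanced family with $w=0$.

By Lemma~\ref{isolated} and Theorem~\ref{stable}(a), $\ell$ is the only ordered transversal of this family. Adding any other member gives at most $2d$ bodies, so $\ell$ meets that member too.
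\end{proof}

\subsection{A Helly-type result}

To remove the ordering, we control the pairs that can be met in both orders, as was done for balls in \cite{HKL,ZS}.

\begin{proof}[Proof of Theorem~\ref{stable}(c)]
Let $\mathcal F$ be a minimal family of disjoint round bodies with no transversal. We bound its size in terms of $d$ and $R=\gamma+1$. For each $K\in\mathcal F$, choose a line $\ell_K$ that meets every member except $K$.

Each body contains a ball of radius $1/2$ and has diameter at most $2R$. If $\mathcal F$ is large, two members $P,P'$ are therefore at distance at least $100R$. Let $\mathcal L$ consist of the lines $\ell_K$ with $K\ne P,P'$, oriented from $P$ to $P'$. Their unit directions form a set of diameter $\theta\le1/2$.

Call a pair $\{A,B\}$ {\em switched} if two lines of $\mathcal L$ meet it in opposite orders. Let $a_0\in A$ and $b_0\in B$ be the closest points, and write $b_0-a_0=\sigma m$ with $|m|=1$ and $\sigma>0$. Call $a_0$ the {\em site} of the pair. The form $\ip m\cdot$ takes both signs on the directions of $\mathcal L$, so its absolute value is at most $\theta$ on all of them.

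Suppose that a line of $\mathcal L$ meets $A$ at $a$ and $B$ at $b$, and put $\delta=|b-a|$. The outer tangent balls at $a_0$ and $b_0$ give
\[
\theta\delta\ \ge\ \ip m{b-a}\ \ge\ \sigma+\frac{|a-a_0|^2+|b-b_0|^2}{2R}.
\]
Thus $\sigma\le\delta/2$, so $|a-a_0|+|b-b_0|\ge\delta/2$, and hence $\delta\le16R\theta$. It follows that $|a-a_0|\le6R\theta$ and $\sigma\le4R$. In particular, both bodies lie within $6R$ of the site.

Suppose that four switched pairs have sites more than $100R$ apart from one another. These pairs are disjoint. Two lines of $\mathcal L$ whose directions differ by $\theta>0$ miss only two bodies in all, so both lines meet two of the pairs entirely. Both then pass within $6R\theta$ of two sites more than $100R$ apart. Their directions therefore differ by at most $0.48\,\theta$, a contradiction.

So all bodies in switched pairs lie within $106R$ of one of at most three points. They form a set $\mathcal S$ of bounded size. If $\mathcal F$ is large enough, some $2d+1$ of the lines $\ell_K$ with $K\notin\mathcal S\cup\{P,P'\}$ induce the same order on $\mathcal S$. Any two of these lines agree on every pair that both meet, and any $2d$ members of $\mathcal F$ are met by one of them. Together they define a linear order on $\mathcal F$ that satisfies the hypothesis of Theorem~\ref{stable}(b). So $\mathcal F$ has a transversal, a contradiction.
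\end{proof}

\subsection{Translates in dimension at least four}

\begin{proof}[Proof of Theorem~\ref{translates}]
Let $u=e_d$. For $j=1,\dots,4$ put
\[
t_j=10j,\qquad n_j=(-1)^j\frac{e_1-t_je_2}{\sqrt{1+t_j^2}},
\]
and take weights $\lambda_j$ of sum $1$ proportional to $\binom3{j-1}\sqrt{1+t_j^2}$. The form $\psi_j(x,v)=\ip{n_j}{x+t_jv}$ is a multiple of $x_1+t_j(v_1-x_2)-t_j^2v_2$. So $\sum\lambda_j\psi_j=0$, and this is the only linear relation among the $\psi_j$. The critical pairs are $(\sigma e_2+x',\sigma e_1+v')$, with $x',v'$ in the span of $e_3,\dots,e_{d-1}$.

Cut four small caps off the unit ball by spheres of radius $\rho=2000$, centered on the lines $\R n_j$, and smooth the edges. (Use a regularized maximum of the five defining quadratic functions.) This gives a positively curved body $K$ that agrees with a sphere of radius $\rho$ near the point with normal $n_j$. Let $K_j$ be its translate touching $\ell$ at $(t_j,n_j)$. These four translates are balanced, with $w=0$. On critical pairs,
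\[
Q=\sum\lambda_j\Bigl(\frac{|z_j|^2}\rho-\rho\beta_j^2\Bigr)=-\alpha\sigma^2+\frac1\rho\sum\lambda_j|x'+t_jv'|^2,
\]
where $\alpha>0$ because $\rho>1+t_4^2$. Minimizing over $x'$, we see that the critical pairs with $Q\le1$ project onto
\[
Z=\{\sigma e_1+v':\ \kappa|v'|^2\le1+\alpha\sigma^2\}\qquad\text{for some }\kappa>0 .
\]

\noindent{\em Cutting $Z$.}
Given $k$, choose $k+1$ points $b_i$ on one branch of the hyperbola that bounds $Z$ in the plane of $e_1,e_3$. This is where $d\ge4$ is used. Their convex hull meets $Z$ only in the points themselves. So every point of $Z$ is strictly separated from all the $b_i$ but at most one.

By compactness there are finitely many half-spaces $\Pi_l=\{\ip{\xi_l}v\le c_l\}$ of $u^\perp$, with $|\xi_l|=1$, whose intersection is bounded and misses $Z$, and each of which contains all the $b_i$ but at most one in its interior. Move the $b_i$ slightly towards the origin, so that there are critical pairs $(x_i,b_i)$ with $Q<1$.

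For large $T$ and then small $\eta>0$, consider the following disjoint translates of $K$:
\begin{itemize}
\item the four bodies $K_j+\frac12\eta^2n_j$;
\item for each $l$, the translate touching $\ell$ at $(T_l,\xi_l)$, where $T_l=T+10l$, shifted by $\eta T_lc_l\xi_l$.
\end{itemize}
By Lemma~\ref{expand}, a line near $\ell$ meets the $j$-th body exactly when
\begin{equation}\label{shift}
\eta^2-2\psi_j(x,v)-H_j(x,v)+O\bigl((|x|+|v|+\eta)^3\bigr)\ge0 .
\end{equation}

\noindent{\em Any $k$ members have an ordered transversal.}
Solve $\psi_j(x'',v'')=\frac12(Q-H_j)(x_i,b_i)$ for $(x'',v'')$. Since $Q(x_i,b_i)<1$, the line $\ell(\eta x_i+\eta^2x'',\eta b_i+\eta^2v'')$ satisfies (\ref{shift}) for all $j$. If $b_i$ is interior to $\Pi_l$, then $\ip{\xi_l}{x_i+T_lb_i}<T_lc_l$ for large $T$, so this line also meets the $l$-th distant body. Any $k$ members are therefore met in order by one of these $k+1$ lines.

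\medskip\noindent{\em The whole family has none.}
A transversal $\ell(x,v)$ has $x$ bounded and $v=O(1/T)$. It is therefore close to $\ell$, and (\ref{shift}) applies. Summing with the weights $\lambda_j$ gives
\[
Q(x,v)\le\eta^2+O\bigl((|x|+|v|+\eta)^3\bigr).
\]
Since $Q(\cdot,0)$ is positive definite, $|x|=O(|v|+\eta)$, uniformly in $T$. The line meets the $l$-th distant body at a height within $2$ of $T_l$, so
\[
\ip{\xi_l}v\le\eta c_l+O\bigl((|v|+\eta)/T\bigr).
\]
As $\bigcap\Pi_l$ is bounded, for large $T$ this forces $|v|=O(\eta)$, again uniformly in $T$.

Fix such a $T$, and suppose that transversals exist for a sequence $\eta\to0$. By (\ref{shift}), a limit point of $(x,v)/\eta$ has all $\psi_j\le0$. It is thus critical, and it has $Q\le1$. Its second component is a bounded point of $Z$ within $O(1/T)$ of every $\Pi_l$. For large $T$ this contradicts $Z\cap\bigcap\Pi_l=\emptyset$.
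\end{proof}

\end{document}
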